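\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{On sum sets of convex functions, via entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Stevens and Warren that
\[
|A+B|^{38}|f(A)+g(B)|^{38}\gtrsim |A|^{49}|B|^{49}
\]
whenever $A,B\subseteq\R$ are finite and each of $f,g$ is strictly convex or strictly concave. Earlier proofs pass to carefully chosen subsets by two different iterative procedures. Once energies are replaced by entropies, neither procedure is needed. We assume nothing beyond the basic properties of Shannon entropy, not even the Szemer\'edi--Trotter theorem.
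\end{abstract}

\section*{Introduction}
The \emph{sum set} of two finite sets $A,B\subseteq\R$ is $A+B=\{x+y: x\in A,\ y\in B\}$, and their \emph{product set} $AB$ is defined likewise. The sum-product problem of Erd\H{o}s and Szemer\'edi asks how small $A+A$ and $AA$ can be at the same time. After taking logarithms, it becomes one case of a question studied by Elekes, Nathanson and Ruzsa \cite{ENR}: how much additive structure can a set share with its image under a convex function?\footnote{Convexity and concavity are always strict, and each function is defined on an interval containing the set to which it is applied. Sets are non-empty and logarithms have base $2$. Both $U\ll V$ and $V\gg U$ stand for $U=O(V)$ with an absolute constant, while $\lesssim$ and $\gtrsim$ also allow a fixed power of the logarithm of the sizes of the sets.}

Improving on work of Li and Roche-Newton \cite{LRN} and of Shkredov \cite{Shkredov}, Stevens and Warren \cite{SW} gave the following answer, which allows two sets and two functions.

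\begin{theorem}[Stevens, Warren]\label{thm:SW}
If $A,B\subseteq\R$ are finite and each of $f,g$ is convex or concave, then
\[
|A+B|^{38}|f(A)+g(B)|^{38}\gtrsim(|A||B|)^{49}.
\]
\end{theorem}

Among its consequences is the lower bound $|A|^{49/38}$, up to logarithms, for both $|A+f(A)|$ and $|A(A+1)|$. Bloom \cite{Bloom} later gave another treatment of the case $A=B$, $f=g$. Very recently Zhi \cite{Zhi}, building on Cushman \cite{Cushman}, raised the exponent from $49/38$ to $75/58$.

Much of the effort in these proofs goes into choosing subsets. One iteration finds large subsets of $A$ and $f(A)$ whose third moment energies cannot both be large. In \cite{SW} this is a regularisation adapted from Xue \cite{Xue}, and in \cite{Bloom,Zhi} it is a decomposition in the style of Shakan \cite{Shakan}. In both \cite{SW} and \cite{Zhi}, a second iteration then deletes elements that form too many unpopular sums, while keeping track of an energy.

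\subsection*{Main results}
The purpose of this note is to prove Theorem~\ref{thm:SW} without either iteration. The exponent is not new; the contribution is the proof. We obtain the theorem with no restriction on the relative sizes of the sets, in the following explicit form.

\begin{theorem}\label{thm:main}
If $A,B\subseteq\R$ are finite and each of $f,g$ is convex or concave, then
\[
|A+B|\,|f(A)+g(B)|\gg\frac{(|A||B|)^{49/38}}{\log^7(2|A||B|)}.
\]
\end{theorem}

The bound of \cite{SW} for difference sets is a by-product of the argument.

\begin{corollary}\label{cor:diff}
If $A\subseteq\R$ is finite and $f$ is convex or concave, then
\[
|A-A|^5|f(A)-f(A)|^5\gtrsim|A|^{13}.
\]
\end{corollary}

\subsection*{Techniques}
We attach to each finite set $A$ a number $\delta(A)$, which is large when $A$ has additive structure. It is an entropy analogue of the parameter of Shkredov's Szemer\'edi--Trotter sets \cite{Shkredov}, known after rescaling as $d^+(A)$ in \cite{Shakan} and as control in \cite{Bloom}. The theorem follows from two inequalities.
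\begin{enumerate}
\item For monotone convex or concave $f$, we have $\delta(A)+\delta(f(A))\le3\log|A|$ up to a small error. This is Lemma~\ref{lem:convex}, which takes the place of the decompositions of Shakan and Bloom.
\item For any $A$ and $B$, we have $38\log|A+B|\ge41\log(|A||B|)-11(\delta(A)+\delta(B))$. This is inequality \eqref{e:additive}.
\end{enumerate}

The first iteration disappears because $\delta$ is defined by \emph{uniform} random elements. Large energies of $A$ and of $f(A)$ may come from disjoint parts of $A$, which is what forces a decomposition. By contrast, a uniform element of $A$ and a uniform element of $f(A)$ can always be taken to be $X$ and $f(X)$. The second iteration disappears because entropy needs sums to be popular only on logarithmic average, and this is just the trivial bound $H(X+Y)\le\log|A+B|$.

Several ingredients are borrowed. The configurations in Section~\ref{sec:aux} are those counted by Rudnev and Stevens \cite{RS} and in the auxiliary energy bound of \cite{SW}, and they have their roots in \cite{SS,RSS}. Lemma~\ref{lem:grid} is a known case of the Szemer\'edi--Trotter theorem for curves. We prove it by the familiar method of nearby points on a grid, which goes back to Solymosi; see \cite{Solymosi,SdZ} for arguments of this kind. The use of entropy for sum sets, with conditionally independent copies in place of the Cauchy--Schwarz inequality, follows Ruzsa \cite{Ruzsa} and Tao \cite{Tao}; see also Goh \cite{Goh}. For other uses of entropy in sum-product theory, see \cite{GGK,Li,MO}.

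\section{Preliminaries}
\subsection{Entropy}
All random variables take finitely many values. We write $H(X)$ for Shannon entropy and $H(X\mid W)=H(X,W)-H(W)$ for conditional entropy. Variables that determine each other have the same entropy. If $X$ takes values in $A$ then $H(X)\le\log|A|$, with equality when $X$ is uniform. By subadditivity,
\begin{equation}\label{e:sub}
H(W,X_1,\dots,X_k)\le H(W)+H(X_1\mid W)+\dots+H(X_k\mid W).
\end{equation}

Let $S$ be a function of a random variable $U$. To \emph{resample $U$ over $S$} is to draw $U^*$ from the conditional law of $U$ given $S$, so that, given $S$, it is independent of all earlier variables. Then $U^*$ has the same law as $U$ and produces the same value of $S$. For any earlier variable $V$ we have $H(U^*\mid S,V)=H(U\mid S)$, that is,
\begin{equation}\label{e:copy}
H(U^*,V)=H(S,V)+H(U)-H(S).
\end{equation}
In particular, $H(U^*,U)=2H(U)-H(S)$.

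Fix an integer $N\ge2$. For a finite set $A\subseteq\R$, let $\delta(A)$ be the least number such that
\begin{equation}\label{e:delta}
H(W)+3H(X\mid W)\le2H(X+W)+\delta(A)
\end{equation}
for every \emph{admissible pair} $(X,W)$. By this we mean that $X$ is uniform on $A$ and $W$ takes at most $N$ real values; their joint law is arbitrary. Replacing $W$ by $-W$ shows that \eqref{e:delta} also holds with $X-W$ on the right. Note that its left side equals $3H(X,W)-2H(W)$.

\subsection{Entropy bounds via incidences}
Convexity enters through the following count.

\begin{lemma}\label{lem:grid}
Let $f$ be strictly monotone, and convex or concave. For finite $P_1,P_2,Q_1,Q_2\subseteq\R$, the number $I$ of solutions to
\[
p_2-q_2=f(p_1-q_1),\qquad p_i\in P_i,\quad q_i\in Q_i,
\]
satisfies $I\ll(|P_1||P_2||Q_1||Q_2|)^{2/3}$.
\end{lemma}

\begin{proof}
Put $P=P_1\times P_2$ and $Q=Q_1\times Q_2$. Any three of the unknowns determine the fourth, so $I^2\le|P||Q_1|\cdot|P||Q_2|=|P|^2|Q|$. This proves the lemma if $I\le2|Q|$, so suppose that $I>2|Q|$.

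Now $I$ counts incidences between $P$ and the translates of the graph of $f$ by the vectors of $Q$. On each translate, join consecutive points of $P$. This gives at least $I-|Q|\ge I/2$ arcs. An arc is determined by its endpoints, because $x\mapsto f(x+t)-f(x)$ is injective for $t\ne0$.

Measure the width and height of an arc by the number of steps between its endpoints in the ordered sets $P_1$ and $P_2$ respectively. Both are positive integers. As $f$ is monotone, the widths along one translate sum to at most $|P_1|$, and the heights to at most $|P_2|$. So, with $\theta=8|Q|/I$, at most $I/8$ arcs are wider than $\theta|P_1|$ and at most $I/8$ are higher than $\theta|P_2|$. Each remaining arc is determined by its left endpoint, width and height. Hence
\[
I/4\le|P|\cdot\theta|P_1|\cdot\theta|P_2|=64|P|^2|Q|^2/I^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:convex}
Let $f$ be strictly monotone, and convex or concave. If $|A|\le N$, then
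\[
\delta(A)+\delta(f(A))\le3\log|A|+12\log\log N+O(1).
\]
\end{lemma}

\begin{proof}
Take admissible pairs $(X,W_1)$ for $A$ and $(Y,W_2)$ for $f(A)$. Since $f(X)$ is uniform on $f(A)$, we may realise them together so that $Y=f(X)$ and $W_1,W_2$ are independent given $X$. Put $W_3=X+W_1$, $W_4=Y+W_2$ and $\mathbf W=(W_1,W_2,W_3,W_4)$. Then
\begin{equation}\label{e:glue}
W_4-W_2=f(W_3-W_1),\qquad H(\mathbf W)=H(X,W_1)+H(Y,W_2)-\log|A|.
\end{equation}

List the at most $N^2$ values of $W_i$ in order of decreasing probability, and let $K_i=\lfloor\log r\rfloor$ when $W_i$ takes the $r$th value. That value has probability at most $1/r$, so $\mathbb{E}K_i\le H(W_i)$. The vector $K=(K_1,\dots,K_4)$ takes at most $(1+2\log N)^4$ values. Once $K$ is known, each $W_i$ is confined to a set of size at most $2^{K_i}$, and Lemma~\ref{lem:grid} confines $\mathbf W$ to a set of size $O(2^{2(K_1+\dots+K_4)/3})$. Therefore
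\[
H(\mathbf W)=H(K)+H(\mathbf W\mid K)\le4\log\log N+\frac23\sum_{i=1}^4H(W_i)+O(1).
\]
By \eqref{e:glue}, this says that
\[
\bigl[3H(X,W_1)-2H(W_1)-2H(X+W_1)\bigr]+\bigl[3H(Y,W_2)-2H(W_2)-2H(Y+W_2)\bigr]
\]
is at most $3\log|A|+12\log\log N+O(1)$. The suprema of the two brackets over admissible pairs are $\delta(A)$ and $\delta(f(A))$.
\end{proof}

\section{An auxiliary entropy bound}\label{sec:aux}
Let $A,B\subseteq\R$ be finite. From now on we take $N=(2|A||B|)^3$, and write
\[
a=\log|A|,\quad b=\log|B|,\quad s=\log|A+B|,\quad\alpha=\delta(A),\quad\beta=\delta(B).
\]
Every variable that plays the role of $W$ in \eqref{e:delta} below is a signed sum of at most three elements of $A$, or of $B$, and so takes at most $N$ values.

\begin{proposition}\label{prop:aux}
Let $X$ and $X'$ each be uniform on $A$, with any joint law, and let $D=X-X'$. Then
\[
12H(X,X')-5H(D)\le10s+5a-14b+5\alpha+4\beta.
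\]
\end{proposition}

\begin{proof}
Let $Z$ be uniform on $B$ and independent of $(X,X')$. We estimate
\[
h:=H(X+Z,X'+Z)=H(X+Z,D)
\]
from both sides.

For the lower bound, resample $(X,X',Z)$ over $(X+Z,X'+Z)$. Both sums are preserved, so the new triple has the form $(X+T,X'+T,Z-T)$, and it lies in $A\times A\times B$. We use \eqref{e:copy}, then \eqref{e:sub}, and then \eqref{e:delta} for each of $X,X',Z$ with $W=T$:
\begin{align*}
2\bigl(H(X,X')+b\bigr)-h&=H(T,X,X',Z)\\
&\le H(T)+H(X\mid T)+H(X'\mid T)+H(Z\mid T)\\
&\le\tfrac23(2a+\alpha)+\tfrac13(2b+\beta).
\end{align*}
That is,
\begin{equation}\label{e:lower}
6h\ge12H(X,X')-8a+8b-4\alpha-2\beta.
\end{equation}

For the upper bound, resample $(X,Z)$ over $X+Z$ to obtain $(X^*,Z^*)$, and put $W=X^*-D$. By \eqref{e:copy} with $V=D$,
\[
H(W,X^*,Z^*)=H(X^*,Z^*,D)=h+a+b-H(X+Z)\ge h+a+b-s.
\]
Observe that $X^*-W=D$ and $Z^*+W=X'+Z\in A+B$. Subadditivity for the pair $(X^*,D)$ and two applications of \eqref{e:delta} therefore give
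\begin{align*}
H(W)+H(X^*\mid W)&\le a+H(D),\\
H(W)+3H(X^*\mid W)&\le2H(D)+\alpha,\\
H(W)+3H(Z^*\mid W)&\le2s+\beta.
\end{align*}
Add these with weights $3$, $1$ and $2$. By \eqref{e:sub}, the resulting left side is at least $6H(W,X^*,Z^*)$, so
\begin{equation}\label{e:upper}
6h\le5H(D)+10s-3a-6b+\alpha+2\beta.
\end{equation}
The proposition follows from \eqref{e:lower} and \eqref{e:upper}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
The domain of a convex or concave function splits into at most two intervals on which the function is strictly monotone. After discarding at most half of each of $A$ and $B$, we may thus assume that $f$ and $g$ are strictly monotone.

Let $X$ and $Y$ be independent and uniform on $A$ and $B$ respectively. Resample $(X,Y)$ over $X+Y$ to obtain $(X',Y')$, and put $D=X-X'=Y'-Y$. By \eqref{e:copy} and \eqref{e:sub},
\begin{equation}\label{e:energy}
2a+2b-s\le H(D,X,Y)\le H(X,X')+H(Y,Y')-H(D).
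\end{equation}
Since $X-D\in A$, inequality \eqref{e:delta} gives $3H(X,X')-2H(D)\le2a+\alpha$. Adding twice this to Proposition~\ref{prop:aux}, and then doing the same with the roles of $A$ and $B$ exchanged, we find that
\begin{align*}
18H(X,X')-9H(D)&\le10s+9a-14b+7\alpha+4\beta,\\
18H(Y,Y')-9H(D)&\le10s+9b-14a+7\beta+4\alpha.
\end{align*}
By \eqref{e:energy}, the left sides sum to at least $18(2a+2b-s)$. Hence
\begin{equation}\label{e:additive}
38\log|A+B|\ge41(a+b)-11\bigl(\delta(A)+\delta(B)\bigr).
\end{equation}

The sets $f(A)$ and $g(B)$ have the same sizes as $A$ and $B$, so the same argument gives
\[
38\log|f(A)+g(B)|\ge41(a+b)-11\bigl(\delta(f(A))+\delta(g(B))\bigr).
\]
Add this to \eqref{e:additive}, and apply Lemma~\ref{lem:convex} to $(A,f)$ and to $(B,g)$:
\[
38\log\bigl(|A+B|\,|f(A)+g(B)|\bigr)\ge(82-33)(a+b)-264\log\log N-O(1).
\]
As $82-33=49$ and $264<7\cdot38$, this proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:SW}.\qed

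\begin{proof}[Proof of Corollary~\ref{cor:diff}]
Again we may assume that $f$ is strictly monotone. Apply Proposition~\ref{prop:aux} with $B=-A$ and with $X,X'$ independent. Then $b=a$, $\beta=\alpha$, $H(X,X')=2a$ and $H(D)\le s$, so $5\log|A-A|\ge11a-3\delta(A)$. Add the same inequality for $f(A)$ and use Lemma~\ref{lem:convex}.
\end{proof}

\end{document}
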